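\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\renewcommand{\a}{\alpha}
\renewcommand{\l}{\lambda}
\renewcommand{\t}{\theta}
\newcommand{\g}{\gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\LS}{\mathbb L}
\newcommand{\Sph}{\mathbb S^{d-1}}
\newcommand{\bx}{\mathbf x}
\newcommand{\bz}{\mathbf z}
\newcommand{\bxi}{\boldsymbol\xi}
\newcommand{\bom}{\boldsymbol\omega}
\newcommand{\CF}{\mathcal F}
\newcommand{\CH}{\mathcal H}
\newcommand{\CW}{\mathcal W}
\newcommand{\CDD}{\mathcal D}
\newcommand{\CP}{\mathcal P}
\newcommand{\plainL}[1]{\textup{\textsf{L}}^{#1}}
\DeclareMathOperator{\ran}{Ran}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cond}[thm]{Condition}
\numberwithin{equation}{section}

\begin{document}

\title[A Szeg\H o theorem for extreme eigenvalues]
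{A Szeg\H o theorem for extreme eigenvalues of integral operators with flat maxima}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the asymptotics, as $\a\to0$, of the top eigenvalues of
$B_\a=V a(-i\a\nabla)V$ in $\plainL2(\R^d)$, $d\ge1$, when both $a$ and $V$ attain
their maximal value $1$ on the unit ball. Outside the ball they are measurable
functions subject to a Szeg\H o-type condition, and no symmetry is assumed.
The eigenvalues form groups labelled by $m=0,1,\dots$, and
\[
1-\l_\a=\frac{2^{d+1}\pi}{\Gamma(d/2)}\,8^m\a^{-m-d/2}e^{-2/\a}\bigl(\mu+o(1)\bigr),
\]
where $\mu$ runs through the eigenvalues of a model matrix defined by a weighted
extremal problem for polynomials on the Lie sphere. If $d=1$, or if $a$ and $V$
are radial, this is the Fuchs--Slepian formula multiplied by the geometric mean of
$(1-V^2)(1-a)/(1-aV^2)$ over the curve $x=1/\cos\t$, $\xi=1/\sin\t$.
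\end{abstract}

\maketitle

\section{Introduction and main result}

Let $a$ and $V$ be bounded real measurable functions on $\R^d$, $d\ge 1$, vanishing
at infinity. For $\a>0$ put
\[
B_\a=V\CF_\a^*\,a\,\CF_\a V,\qquad
(\CF_\a u)(\bxi)=(2\pi\a)^{-\frac d2}\int e^{-i\bxi\cdot\bx/\a}u(\bx)\,d\bx .
\]
This operator is compact and self-adjoint in $\plainL2(\R^d)$. Let
$\l_\a^{(1)}\ge\l_\a^{(2)}\ge\dots$ be its positive eigenvalues. We normalize the
maxima of $a$ and $|V|$ to be $1$, and ask how fast $\l_\a^{(n)}$ approaches $1$
when $n$ is fixed and $\a\to0$.

The answer depends on the sets where the maxima are attained. H.~Widom
\cite{W61,W63} took for $V$ the indicator of a domain, and for $a$ a function with
one power-like maximum. A.V.~Sobolev \cite{Sob} treated the case where both maxima
are power-like. In these papers $1-\l_\a^{(n)}$ behaves as a power of $\a$, with an
eigenvalue of a model operator as the coefficient.

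If both maximal sets have interior points, then $1-\l_\a^{(n)}$ is exponentially
small. The basic example is due to D.~Slepian and H.O.~Pollak \cite{SP}: $a$ and
$V$ are the indicator of $[-1,1]$. For it W.H.J.~Fuchs \cite{Fu} proved that
\begin{equation}\label{fuchs:eq}
1-\l_\a^{(m+1)}\sim\frac{4\sqrt\pi\,8^m}{m!}\,\a^{-m-\frac12}e^{-2/\a},
\quad m=0,1,\dots,
\end{equation}
and Slepian \cite{Sl} found the corresponding formula for indicators of balls.
Later work, up to A.~Kulikov's estimates \cite{Ku} with $n$ allowed to grow, is
also concerned with indicators, as far as we know. The exact formulas rest on a
differential operator commuting with $B_\a$, which is not available for general
$a$ and $V$.

Here we solve the problem for general functions whose maximal sets are balls.
The closest earlier results with a general weight seem to be those of G.~Szeg\H o
\cite{Sz} and of Widom and H.~Wilf \cite{WW} on the smallest eigenvalues of moment
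matrices. They involve one weight, and rely on orthogonal polynomials. In our
problem there are two weights, which do not commute, and their contributions do
not factorize.

The letters $C,c$ stand for positive constants independent of $\a$.

\begin{cond}\label{aV:cond}
\begin{enumerate}
\item The functions $a,V\in\plainL\infty(\R^d)$ are real, tend to zero at infinity,
and satisfy $a\le1$, $|V|\le1$.
\item Both functions equal $1$ on the unit ball.
\item There is a non-decreasing function $\phi:(1,\infty)\to(0,1]$ such that
\[
1-V(\bx)^2\ge c\,\phi(|\bx|)^2,\quad 1-a(\bxi)\ge c\,\phi(|\bxi|)^2,
\qquad |\bx|,|\bxi|>1,
\]
and
\begin{equation}\label{szego:eq}
\int_1^\infty\frac{\log\phi(r)}{r\sqrt{r^2-1}}\,dr>-\infty .
\end{equation}
\end{enumerate}
\end{cond}

Part (3) allows jumps at the unit sphere, power-like contact with the maximal
value, and contact as flat as $\exp(-(r-1)^{-\g})$, $\g<1/2$.

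The model operator is defined on the Lie sphere
\[
\LS=\{\bz=e^{i\t}\bom:\ \t\in\R,\ \bom\in\Sph\}\subset\mathbb C^d ,
\]
which for $d=1$ is the unit circle. We equip $\LS$ with the probability measure
$d\tau=\pi^{-1}d\t\,d\bom$, $|\t|<\pi/2$, where $d\bom$ is the normalized surface
measure. To a point $\bz$ we assign the point of the phase space
\[
\bx(\bz)=\frac{\bom}{\cos\t},\qquad \bxi(\bz)=\bx(i\bz)=-\frac{\bom}{\sin\t}.
\]
Functions of $\bx$ and $\bxi$ thereby become functions on $\LS$. With this
convention define the weight
\begin{equation}\label{w:eq}
w=\frac{(1-V^2)(1-a)}{1-aV^2}=\Bigl(\frac{V^2}{1-V^2}+\frac1{1-a}\Bigr)^{-1},
\end{equation}
and set $w=0$ where $aV^2=1$. This weight is comparable with $\min\{1-V^2,1-a\}$.

Let $\CP_m$ be the space of homogeneous polynomials $p=\sum p_\g\bz^\g$ of degree
$m$, with the Fischer norm $\|p\|_F^2=\sum\g!\,|p_\g|^2$. Let $\CP_{>m}$ be the
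linear span of all $\CP_l$, $l>m$. The model operator $T_m$ in $\CP_m$ is given by
the quadratic form
\begin{equation}\label{T:eq}
T_m[p]=\inf_{q\in\CP_{>m}}\int_\LS|p+q|^2w\,d\tau .
\end{equation}
Denote its eigenvalues by $\mu_{m,1}\le\mu_{m,2}\le\dots$. Applying Jensen's
inequality on each circle $\{e^{i\t}\bom\}$, we see that
\begin{equation}\label{jensen:eq}
T_m[p]\ge\int|p(\bom)|^2G(\bom)\,d\bom,\quad
G(\bom)=\exp\frac1{2\pi}\int_0^{2\pi}\log w(e^{i\t}\bom)\,d\t .
\end{equation}
Under Condition \ref{aV:cond} we have $G\ge c$, and hence all $\mu_{m,j}$ are
positive. Finally, let
\[
\Lambda_m=\Lambda_m(\a)=\frac{2^{d+1}\pi}{\Gamma(d/2)}\,8^m\a^{-m-\frac d2}e^{-2/\a}.
\]
Our main result is as follows.

\begin{thm}\label{main:thm}
Let $a$ and $V$ satisfy Condition \ref{aV:cond}. Write $n\ge1$ as
\begin{equation}\label{n:eq}
n=\sum_{l<m}\dim\CP_l+j,\qquad 1\le j\le\dim\CP_m .
\end{equation}
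Then
\begin{equation}\label{main:eq}
\lim_{\a\to0}\frac{1-\l_\a^{(n)}}{\Lambda_m(\a)}=\mu_{m,j}.
\end{equation}
\end{thm}

In two cases the model can be solved explicitly. Denote by $\l_{\a,0}^{(n)}$
Slepian's eigenvalues, for which $a$ and $V$ are the indicator of the unit ball.

\begin{cor}\label{main:cor}
Let Condition \ref{aV:cond}(1),(2) hold, and let either $d=1$, or $a,V$ be radial.
Suppose that Condition \ref{aV:cond}(3) holds, or else that $a$ and $|V|$ are
non-increasing along each ray from the origin. Then for every $n$,
\begin{equation}\label{cor:eq}
\lim_{\a\to0}\frac{1-\l_\a^{(n)}}{1-\l_{\a,0}^{(n)}}=\exp\int_\LS\log w\,d\tau ,
\end{equation}
the right-hand side being zero if the integral diverges.
\end{cor}

We add some comments.

For example, if $V=\min\{1,|\bx|^{-1}\}$ and $a=\min\{1,|\bxi|^{-2}\}$, then
$w=\sin^22\t/(4-\sin^22\t)$, and the limit \eqref{cor:eq} equals $7-4\sqrt3$.

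Condition \eqref{szego:eq} is sharp. For the monotone functions in Corollary
\ref{main:cor}, the gap $1-\l_\a^{(n)}$ is of the order $\Lambda_m$ if and only if
Condition \ref{aV:cond}(3) holds.

Formula \eqref{cor:eq} does not extend to non-radial functions when $d\ge2$.
Indeed, by \eqref{jensen:eq}, $\mu_{0,1}$ is strictly larger than the geometric
mean of $w$ whenever $G(\bom)$ is not constant.

By translations, modulations and linear changes of variables the theorem covers
any two balls, and any two ellipsoids that are polar to each other up to dilation
and translation. We do not treat other maximal sets, or indices $n$ that grow as
$\a\to0$.

The proof starts from the observation that the exponentially small tails of
Slepian's eigenfunctions are concentrated near the set
$\{(\bx(\bz),\bxi(\bz))\}$, where they look like polynomials in $\bz$. This gives
the lower bound for $\l_\a^{(n)}$. The upper bound is obtained by duality. The
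functions on $\LS$ orthogonal to polynomials are realized by elements of the Sonin
space, i.e.\ by functions that vanish on the unit ball together with their Fourier
transforms. Here we use an idea of A.~Connes and H.~Moscovici \cite{CM}, who showed
for $d=1$ that the prolate operator has eigenfunctions in this space. The
degeneracy of the weights at the unit sphere is compensated by two outer
multipliers, one in $\bx$ and one in $\bxi$.

\section{Prolate functions outside the ball}

Let $P_\rho$ be multiplication by the indicator of $\{|\bx|<\rho\}$, and let
$Q_\rho=\CF_\a^*P_\rho\CF_\a$. We write $P=P_1$, $Q=Q_1$, $P^\perp=I-P$, and so on.
For $f\in\plainL2(\R_+)$ and a spherical harmonic $Y$ of degree $\ell$, normalized
in $\plainL2(d\bom)$, put
\[
(f\otimes Y)(r\bom)=(|\Sph|\,r^{d-1})^{-\frac12}f(r)Y(\bom).
\]
Then $\CF_\a(f\otimes Y)=(-i)^\ell(\CH f)\otimes Y$, where
\[
(\CH f)(\rho)=\a^{-1}\int_0^\infty J_\nu(r\rho/\a)\sqrt{r\rho}\,f(r)\,dr,
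\qquad \nu=\ell+\frac d2-1 .
\]
The operator $\CH$ is a unitary involution. We keep the notation $P_\rho$ and
$Q_\rho=\CH P_\rho\CH$ for the radial parts. In this section $\nu$ is any fixed
number from $\{-\frac12,0,\frac12,\dots\}$; each of these occurs for some $d,\ell$.
By the Paley--Wiener theorem for the Hankel transform \cite{Gr},
\begin{equation}\label{PW:eq}
\ran Q_\rho=\{r^{\nu+\frac12}F(r)\in\plainL2(\R_+):\
F\text{ even, entire, of type}\le\rho/\a\},
\end{equation}
where ``type'' means exponential type.

The prolate operator
\[
L=-\a^2\frac d{dr}(1-r^2)\frac d{dr}+r^2+\a^2\frac{\nu^2-1/4}{r^2}
\]
is the radial part of
$-\a^2\Delta+|\bx|^2+\a^2\bigl((\bx\cdot\nabla+d/2)^2-1/4\bigr)$, which commutes
with $\CF_\a$ on the Schwartz class.

\begin{prop}[See \cite{SP,Sl}]\label{slepian:prop}
Consider $L$ on $(0,1)$, on functions $r^{\nu+1/2}F(r)$ with $F$ even and smooth on
$[-1,1]$. Its eigenvalues $\a E_0<\a E_1<\dots$ are simple, its eigenfunctions
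$\psi_k$ are complete in $\plainL2(0,1)$, and $\psi_k$ has $k$ zeros in $(0,1)$.
Moreover, $P\CH P\psi_k=\g_kP\psi_k$ with real $\g_k$, $0<|\g_k|<1$.
\end{prop}

Continue $\psi_k$ analytically to $\R_+$ by $\psi_k=\g_k^{-1}\CH P\psi_k$, and
normalize it by $\|\psi_k\|_{\plainL2(\R_+)}=1$, $\psi_k(1)>0$. Then $\{\psi_k\}$ is
an orthonormal basis of $\ran Q$. Put
\[
\eps_k=\|P^\perp\psi_k\|=(1-\g_k^2)^{\frac12},\qquad
e_k=\eps_k^{-1}P^\perp\psi_k,\qquad k\ge0 .
\]
The functions $e_k$ are orthonormal, and
\begin{equation}\label{ek:eq}
Pe_k=0,\qquad Qe_k=\eps_k\psi_k,\qquad P^\perp\CH e_k=-\g_ke_k .
\end{equation}
We also need the standard harmonic approximation. For fixed $k$ and $\a\to0$,
\begin{equation}\label{osc:eq}
E_k\to2\nu+2+4k,\qquad \a^{\frac14}\psi_k(\sqrt\a R)\to\pm h_k(R)
\end{equation}
in $\plainL2(\R_+)$ and locally uniformly in $R>0$, where
\[
h_k(R)=\Bigl(\frac{2\,k!}{\Gamma(k+\nu+1)}\Bigr)^{\frac12}
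R^{\nu+\frac12}L_k^{(\nu)}(R^2)e^{-R^2/2}
\]
is the Laguerre function. Indeed, after the substitution $\bx=\sqrt\a\,\mathbf y$
the form of the $d$-dimensional operator on the ball, divided by $\a$, becomes
\[
\int_{|\mathbf y|<\a^{-1/2}}\bigl(|\nabla u|^2-\a|\mathbf y\cdot\nabla u|^2
+(|\mathbf y|^2+O(\a))|u|^2\bigr)\,d\mathbf y .
\]
Normalized families on which it is bounded are precompact in $\plainL2$, so the
min-max principle gives convergence to the harmonic oscillator. Since $h_k$ is an
eigenfunction of the Hankel transform, $|\g_k|\to1$. The local uniformity follows
from the differential equation.

For $E\in\R$ let $y_E$ be the solution of $Ly=\a Ey$ on $\R_+$ that is analytic at
$r=1$, with $y_E(1)=1$. Thus $\psi_k=\psi_k(1)y_{E_k}$. For $r>1$ we use the
variables
\[
r=\frac1{\cos\t},\qquad s=\sqrt{r^2-1}=\tan\t,\qquad \frac{dr}{rs}=d\t ,
\]
and write $y_E=(2\a/\pi)^{1/2}(rs)^{-1/2}v_E$. A direct calculation gives
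\begin{equation}\label{v:eq}
\frac{d^2v_E}{ds^2}+\Bigl(\frac1{\a^2}-\frac E{\a r^2}+\frac1{4s^2}
+\frac{\nu^2-1}{r^4}-\frac1{4r^2}\Bigr)v_E=0 .
\end{equation}
The coefficient differs from $\a^{-2}$ by a function integrable at infinity.
Therefore
\begin{equation}\label{inf:eq}
v_E=A_1(E)\cos(s/\a-\delta)+A_2(E)\sin(s/\a-\delta)+o(1),\quad s\to\infty,
\end{equation}
where $\delta=\pi\nu/2+\pi/4$, and $A_1,A_2$ are real and continuous in $E$. This
relation may be differentiated once.

\begin{lem}\label{ode:lem}
The following holds for small $\a$, uniformly for $E$ in a bounded set.
For $r>1$,
\begin{equation}\label{ext:eq}
v_E=\cos\Bigl(\frac s\a-\frac\pi4-\frac{E\t}2\Bigr)+O\bigl(\a+\min\{1,\a/s\}\bigr),
\end{equation}
and hence
\begin{equation}\label{A:eq}
A_1(E)+iA_2(E)=e^{i\pi(E-2\nu)/4}+O(\a).
\end{equation}
For $r=\sqrt\a R$ with a large fixed $R$, as $\a\to0$,
\begin{equation}\label{int:eq}
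y_E(r)=\Bigl(\frac\a{2\pi r}\Bigr)^{\frac12}\Bigl(\frac r2\Bigr)^{\frac E2}
e^{1/\a-R^2/2}\bigl(1+O(R^{-2})+o(1)\bigr).
\end{equation}
\end{lem}

\begin{proof}
We compare with Bessel's equation, as in \cite[Ch.~12]{Ol}. Let $t=s-\a E\t/2$, so
that $t'=1-\a E/(2r^2)$. The functions
\[
u_1=\Bigl(\frac{\pi t}{2\a t'}\Bigr)^{\frac12}J_0(t/\a),\qquad
u_2=\Bigl(\frac{\pi t}{2\a t'}\Bigr)^{\frac12}Y_0(t/\a)
\]
are uniformly bounded and have Wronskian $1/\a$. They solve the equation
\[
u''+\Bigl(\frac{t'^2}{\a^2}+\frac{t'^2}{4t^2}+\frac12\{t,s\}\Bigr)u=0,
\]
where $\{t,s\}$ is the Schwarzian derivative. Its coefficient differs from that in
\eqref{v:eq} by $O(r^{-2})$. Since $v_E/u_1$ is smooth in $s^2$ and equals $1$ at
$s=0$, variation of constants gives
\[
|v_E(s)-u_1(s)|\le C\a\int_0^s|v_E(s_1)|\,\frac{ds_1}{1+s_1^2}.
\]
By Gronwall's inequality $v_E=u_1+O(\a)$. The asymptotics of $J_0$ now yield
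\eqref{ext:eq}, and letting $s\to\infty$ we get \eqref{A:eq}.

For $r<1$ put $\sigma=\sqrt{1-r^2}$ and
$t=\sigma-(\a E/2)\log((1+\sigma)/r)$, so that $t'=dt/d\sigma=1-\a E/(2r^2)$.
The function $v=(r\sigma)^{1/2}y_E$ satisfies \eqref{v:eq} with $s=i\sigma$. We
compare it with $u=(t/t')^{1/2}I_0(t/\a)$. For $r\ge\sqrt\a R$ the coefficients of
the two equations differ by $O(r^{-4})$. As $xI_0(x)K_0(x)$ is bounded, variation
of constants gives
\[
|v/u-1|\le C\a\int_0^\sigma|v/u|\,r^{-4}d\sigma ,
\]
whence $v/u=1+O(\a r^{-2})$. The asymptotics of $I_0$ lead to \eqref{int:eq}.
\end{proof}

Next we extend the sequence $e_k$ to negative $k$, cf.\ \cite{CM}.

\begin{lem}\label{sonin:lem}
For each integer $k<0$ and small $\a$ there are $E_k,\g_k\in\R$ such that
$e_k=P^\perp y_{E_k}/\|P^\perp y_{E_k}\|$ satisfies \eqref{ek:eq} with
$\eps_k\psi_k$ replaced by $0$. For every fixed $k\in\mathbb Z$,
\begin{equation}\label{Eg:eq}
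E_k=2\nu+2+4k+O(\a),\qquad \g_k=(-1)^k+O(\a).
\end{equation}
\end{lem}

\begin{proof}
We first show that if $y=P^\perp y_E$ and $P^\perp\CH y=-\g y$, then
\begin{equation}\label{quant:eq}
A_1(E)=0,\qquad \g A_2(E)=1 .
\end{equation}
The function $(y+Pr^{\nu+1/2})\otimes Y$ is continuous across the unit sphere and
belongs to the Sobolev space $\textup{\textsf H}^1(\R^d)$. Also
$\CH(Pr^{\nu+1/2})=r^{-1/2}J_{\nu+1}(r/\a)$. Consequently the function
\[
-\g ry(r)+r^{\frac12}J_{\nu+1}(r/\a)
=\Bigl(\frac{2\a}\pi\Bigr)^{\frac12}\bigl(-\g v_E+\sin(s/\a-\delta)\bigr)+o(1)
\]
is square integrable at infinity. In view of \eqref{inf:eq} this forces
\eqref{quant:eq}. For $k\ge0$ the relations \eqref{Eg:eq} now follow from
\eqref{ek:eq}, \eqref{osc:eq} and \eqref{A:eq}.

Let $k<0$. By \eqref{A:eq}, $A_1$ has a zero $E_k=2\nu+2+4k+O(\a)$, and $E_k<E_0$.
Apply Green's formula on $(1,\infty)$ to $y_{E_k}$ and $y_{E_j}$, $j\ge0$. The
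boundary term at $r=1$ vanishes. The one at infinity is proportional to the
Wronskian of the leading terms in \eqref{inf:eq}, and it vanishes because
$A_1(E_k)=A_1(E_j)=0$. Thus $e_k$ is orthogonal to all $\psi_j$, i.e.\ $Qe_k=0$.

It follows that $g=\CH e_k$ vanishes on $(0,1)$. For a test function $f$ on $\R_+$,
integration by parts gives
\[
(g,(L-\a E_k)f)=(e_k,(L-\a E_k)\CH f)=0 .
\]
So $g$ is a distributional solution on $\R_+$. Hence $(r^2-1)g'$ is continuous, and
tends to zero as $r\downarrow1$. This excludes the logarithmic solution at $r=1$,
so that $g=-\g_ke_k$ with some real $\g_k$. Now \eqref{quant:eq} and \eqref{A:eq}
give the second relation in \eqref{Eg:eq}.
\end{proof}

The next lemma contains the Fuchs--Slepian formula. We include the short proof, as
we need it for all $\nu$.

\begin{lem}\label{eps:lem}
For each $k\ge0$,
\begin{equation}\label{eps:eq}
\eps_k^2\sim\frac{2\pi}{k!\,\Gamma(k+\nu+1)}\Bigl(\frac4\a\Bigr)^{\nu+1+2k}e^{-2/\a},
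\quad\a\to0 .
\end{equation}
Furthermore, $\min_j\eps_j=\eps_0$, and $\inf_{j\ge k}\eps_j\ge c\,\eps_k$ for
small $\a$.
\end{lem}

\begin{proof}
By \eqref{ext:eq}, $\|P^\perp y_{E_k}\|^2\sim\a/2$, so that
$\eps_k^2\sim\a\psi_k(1)^2/2$. Evaluate $\psi_k(1)=\psi_k(r)/y_{E_k}(r)$ at
$r=\sqrt\a R$ using \eqref{osc:eq}, \eqref{int:eq} and \eqref{Eg:eq}. Since
\[
h_k(R)^2=\frac{2R^{2\nu+1+4k}e^{-R^2}}{k!\,\Gamma(k+\nu+1)}\bigl(1+O(R^{-2})\bigr),
\]
we obtain \eqref{eps:eq} on letting first $\a\to0$ and then $R\to\infty$.

Let $\eps_j$ be minimal, and let $b=-\eps_j^2$ on $(0,1)$, $b=1-\eps_j^2$ on
$(1,\infty)$. Then $(bg,g)\ge0$ and $(b\psi_j,g)=0$ for all $g\in\ran Q$. Suppose
that $\psi_j(r_0)=0$, $0<r_0<1$. By \eqref{PW:eq} we may take
$g=\psi_j/(r^2-r_0^2)$, and then
\[
\int b\,(r^2-1)g^2dr=(b\psi_j,g)-(1-r_0^2)(bg,g)\le0 .
\]
This is impossible, since $b\,(r^2-1)>0$ a.e. Thus $j=0$ by Proposition
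\ref{slepian:prop}.

By \eqref{PW:eq}, the space $\ran Q$ for the order $\nu+2k$ is a subspace of
codimension at most $k$ in $\ran Q$ for the order $\nu$. On this subspace
$\|P^\perp g\|\ge c\,\eps_k\|g\|$, by what has just been proved. So at most $k$ of
the numbers $\eps_j$ are less than $c\,\eps_k$. By \eqref{eps:eq}, for small $\a$
these are $\eps_0,\dots,\eps_{k-1}$.
\end{proof}

\section{Profiles. Lower bounds for the top eigenvalues}

In this section only parts (1) and (2) of Condition \ref{aV:cond} are used.

Fix an orthonormal basis of spherical harmonics. Let $\iota=(Y,k)$, where $Y$ is a
basis element of degree $\ell$ and $k\in\mathbb Z$. Define
\[
\deg\iota=\ell+2k,\qquad e_\iota=e_k\otimes Y,\qquad
\eta_\iota(e^{i\t}\bom)=e^{i\t\deg\iota}\,Y(\bom).
\]
The functions $\eta_\iota$ form an orthonormal basis of $\plainL2(\LS)$. We call
$\iota$ \emph{positive} if $k\ge0$, and then we write $\psi_\iota=\psi_k\otimes Y$,
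$\eps_\iota=\eps_k$. These two symbols are used for positive $\iota$ only.

For positive $\iota$ the function $\eta_\iota$ is the polynomial
$(\bz\cdot\bz)^kY(\bz)$, with $Y$ extended as a harmonic polynomial. Those of degree
$m$ form a Fischer-orthogonal basis of $\CP_m$, and
\[
\|\eta_\iota\|_F^2=2^mk!\,\Gamma(k+\nu+1)/\Gamma(d/2).
\]
For $k=0$ this is the classical relation between the two norms of a harmonic
polynomial. The general case follows because $\Delta$ is Fischer-adjoint to
multiplication by $\bz\cdot\bz$, and
$\Delta\eta_{(Y,k)}=4k(k+\nu)\eta_{(Y,k-1)}$. Thus \eqref{eps:eq} reads
\begin{equation}\label{epsF:eq}
\eps_\iota^2\sim\Lambda_m\|\eta_\iota\|_F^{-2},\qquad m=\deg\iota .
\end{equation}

For $\eta\in\plainL2(\LS)$ let $\CW_\a\eta$ be zero on the unit ball, and for $r>1$
put
\[
(\CW_\a\eta)(r\bom)=
\frac{e^{-i\Phi}\eta(e^{i\t}\bom)+e^{i\Phi}\eta(e^{-i\t}\bom)}{(\pi|\Sph|\,r^ds)^{1/2}},
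\qquad \Phi=\frac s\a-\frac\pi4-\frac{d\,\t}2 .
\]
Clearly $\|\CW_\a\eta\|\le\sqrt2\|\eta\|$. We say that a family $u=u_\a$ \emph{has
profile} $\eta$ if $\|u-\CW_\a\eta\|\to0$ as $\a\to0$.

\begin{lem}\label{profile:lem}
The family $e_\iota$ has profile $\eta_\iota$. If $u$ has profile $\eta$ and
$b\in\plainL\infty(\R^d)$, then $bu$, $\CF_\a u$ and $\CF_\a^*u$ have profiles
$b(\bx(\bz))\eta(\bz)$, $-\eta(-i\bz)$ and $-\eta(i\bz)$ respectively. Moreover,
\begin{equation}\label{lim:eq}
\int b|u|^2d\bx\to\int_\LS b(\bx(\bz))|\eta|^2d\tau,\quad
\int b|\CF_\a u|^2d\bxi\to\int_\LS b(\bxi(\bz))|\eta|^2d\tau .
\end{equation}
\end{lem}

\begin{proof}
By \eqref{ext:eq} and \eqref{Eg:eq},
\[
e_k=2(\pi rs)^{-\frac12}\bigl(\cos(\Phi-\t\deg\iota)+o(1)\bigr),
\]
where the error is bounded and tends to zero pointwise. This proves the first
claim. The claim about $bu$ is immediate. By \eqref{ek:eq} and \eqref{Eg:eq},
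$\CF_\a e_\iota=-(-i)^{\deg\iota}e_\iota+o(1)$. This gives the profiles of
$\CF_\a u$ and $\CF_\a^*u$ for $\eta=\eta_\iota$, and hence for all $\eta$ by
density. In the first integral in \eqref{lim:eq} we may replace $u$ by
$\CW_\a\eta$, and the cross terms tend to zero by the Riemann--Lebesgue lemma. The
second limit follows from the first, since $\tau$ is invariant under
$\bz\mapsto i\bz$.
\end{proof}

The numbers $1-\l_\a^{(n)}$ are the lowest eigenvalues of the non-negative form
\begin{equation}\label{K:eq}
K_\a[u]=\|u\|^2-(B_\a u,u)=\int(1-V^2)|u|^2d\bx+\int(1-a)|\CF_\a Vu|^2d\bxi .
\end{equation}

\begin{lem}\label{limsup:lem}
If $n,m,j$ are related by \eqref{n:eq}, then
\begin{equation}\label{limsup:eq}
\limsup_{\a\to0}\Lambda_m^{-1}(1-\l_\a^{(n)})\le\mu_{m,j}.
\end{equation}
\end{lem}

\begin{proof}
Let $p\in\CP_m$, $q\in\CP_{>m}$, and $\eta=p+q=\sum c_\iota\eta_\iota$. Put
\[
\psi=\Lambda_m^{\frac12}\sum c_\iota\eps_\iota^{-1}\psi_\iota,\qquad
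\zeta=\frac{V(1-a)}{1-aV^2}\,\eta,\qquad
u=P\psi+\Lambda_m^{\frac12}\CW_\a\zeta .
\]
The fraction is bounded on $\LS$; we set it equal to $0$ where $aV^2=1$. By
\eqref{epsF:eq},
\begin{equation}\label{test:eq}
u=\sum_{\deg\iota=m}c_\iota\|\eta_\iota\|_F\,\psi_\iota+o(1).
\end{equation}
Further, $Vu=\psi+\Lambda_m^{1/2}(V\CW_\a\zeta-\sum c_\iota e_\iota)$ and
$(1-a)\CF_\a\psi=0$. Thus, by Lemma \ref{profile:lem},
\[
\Lambda_m^{-1}K_\a[u]\to\int_\LS\bigl((1-V^2)|\zeta|^2+(1-a)|V\zeta-\eta|^2\bigr)d\tau
=\int_\LS|p+q|^2w\,d\tau .
\]
Given $\epsilon>0$, we can let $q$ depend linearly on $p$ in such a way that the
last integral does not exceed $T_m[p]+\epsilon\|p\|_F^2$.

Let $p$ run through the first $j$ orthonormal eigenvectors of $T_m$. To the
resulting functions $u$ add the functions $P\psi_\iota$, $\deg\iota<m$, for which
$K_\a[P\psi_\iota]\le C\eps_\iota^2=o(\Lambda_m)$. By \eqref{test:eq}, the Gram
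matrix of these $n$ functions tends to the identity. On the unit sphere of their
span, $K_\a\le(\mu_{m,j}+\epsilon+o(1))\Lambda_m$. It remains to apply the min-max
principle.
\end{proof}

\section{Proof of Theorem \ref{main:thm}}

From now on Condition \ref{aV:cond} is assumed in full. We set $\phi=0$ on $[0,1]$,
and regard $\phi$ also as a radial function on $\R^d$.

Let $Py=0$. Writing $Qy=y-Q^\perp y$ and using the Cauchy--Schwarz inequality, we
obtain from \eqref{K:eq} that
\begin{equation}\label{dual:eq}
|(Vu,Qy)|^2\le K_\a[u]\,N_\a[y],
\end{equation}
where
\[
N_\a[y]=\int_{|\bx|>1}\frac{V^2|y|^2}{1-V^2}\,d\bx
+\int_{|\bxi|>1}\frac{|\CF_\a y|^2}{1-a}\,d\bxi .
\]
For $y=e_\iota$ these integrals may diverge, so $y$ has to be corrected. As $Qy$ is
exponentially small, the effect of the correction on $Qy$ must be known exactly.

The map $z\mapsto2z/(1+z^2)$ takes the unit disc onto the domain
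$\mathbb C\setminus\{x\in\R:|x|\ge1\}$, and $e^{i\t}$ to $1/\cos\t$. By
\eqref{szego:eq}, there is an outer function $D$ in this domain with
$|D(x\pm i0)|=\phi(|x|)$ for a.e.\ $|x|>1$, and
\begin{equation}\label{D0:eq}
D(0)=\exp\frac2\pi\int_0^{\pi/2}\log\phi\Bigl(\frac1{\cos\t}\Bigr)d\t .
\end{equation}
It is even, real on $(-1,1)$, and $|D|\le1$. Define the self-adjoint contractions
\[
M=D(|\bx|)P,\qquad M'=\CF_\a^*M\CF_\a .
\]

\begin{lem}\label{corr:lem}
Fix $\ell_0$, and let $\mathcal X$ be the space of functions $y\in\plainL2(\R^d)$
with $Py=0$ that contain only harmonics of degree $\ell\le\ell_0$. For $\a\le1$
there is a linear map $y\mapsto y^\circ$ of $\mathcal X$ into itself, acting on
each harmonic separately, such that
\begin{gather}
Qy^\circ=M'MQy,\label{c1:eq}\\
\|\phi^{-1}y^\circ\|+\|\phi^{-1}P^\perp\CF_\a y^\circ\|\le C\|y\|.\label{c2:eq}
\end{gather}
If $y$ has profile $\eta$, then
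\begin{equation}\label{c3:eq}
N_\a[y^\circ]\to\int_\LS\phi(|\bx(\bz)|)^2\phi(|\bxi(\bz)|)^2\,\frac{|\eta|^2}w\,d\tau .
\end{equation}
\end{lem}

\begin{proof}
\emph{Step 1.} Fix a harmonic $Y$. Choose a smooth function $\chi_+$ on $\R$ such
that $\chi_+=1$ on $[1/2,\infty)$ and $\chi_++\chi_-=1$, where
$\chi_-(\xi)=\chi_+(-\xi)$. For $f\in\plainL2(\R_+)$ let
$\tilde f(x)=|x|^{\nu+1/2}f(|x|)$, $x\in\R$, and
$f_\pm=\chi_\pm(-i\a\,d/dx)\tilde f$. Define $\CDD f$ by
\[
\widetilde{\CDD f}(x)=D(x+i0)f_+(x)+D(x-i0)f_-(x).
\]
The right-hand side is even, as required. Put $R_\pm f=r^{-\nu-1/2}f_\pm(r)$ for
$r>1$, and $R_\pm f=0$ for $r<1$. The symbols $\chi_\pm(\a\xi)$ and all their
derivatives are bounded uniformly in $\a\le1$, so the corresponding multipliers are
uniformly bounded in $\plainL2(\R,(1+|x|)^{-2\nu-1})$. Hence $\|R_\pm\|\le C$. By
definition,
\begin{equation}\label{D1:eq}
P\CDD f=Mf,\qquad |P^\perp\CDD f|\le\phi\,(|R_+f|+|R_-f|),
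\end{equation}
and in particular $\|\CDD\|\le C$.

By \eqref{PW:eq}, $Q_\rho f=0$ if and only if the Fourier transform of the tempered
distribution $\tilde f$ vanishes on $(-\rho/\a,\rho/\a)$. If this holds with
$\rho\ge1$, then $f_\pm$ has spectrum in $\pm[\rho/\a,\infty)$. Multiplication by
$D(x\pm i0)$ preserves this property, because $D$ is bounded and analytic in both
half-planes. Thus $Q_\rho\CDD Q_\rho^\perp=0$, and so
\begin{equation}\label{D2:eq}
\|Q_\rho\CDD f\|\le C\|Q_\rho f\|,\qquad\rho\ge1 .
\end{equation}

We let $\CDD$ and $R_\pm$ act on functions on $\R^d$ harmonic by harmonic,
$\ell\le\ell_0$. If $u$ has profile $\eta$, then the profile of $R_\pm u$ is $\eta$
multiplied by the indicator of $\{0<\mp\t<\pi/2\}$. By density, it is enough to
check this for $u=f\otimes Y=\CW_\a\eta$, with $\eta$ smooth and vanishing near
$\t=0,\pm\pi/2$. Then $\tilde f$ is a sum of four terms of the form
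$g(x)\exp(\pm i\sqrt{x^2-1}/\a)$, with $g$ smooth and compactly supported in $x>1$
or in $x<-1$. The derivatives of the phases exceed $1$ in modulus. Integration by
parts shows that, up to $o(1)$ in $\plainL2$, the function $f_+$ is the sum of the
terms with increasing phase, as claimed. Consequently $\CDD$ multiplies profiles by
a function of modulus $\phi(|\bx(\bz)|)$, the same for all harmonics.

\emph{Step 2.} For $y\in\mathcal X$ put
\[
y_1=P^\perp\CDD Q^\perp y,\qquad y^\circ=\CF_\a^*\CDD\CF_\a y_1 .
\]
By \eqref{D2:eq}, $\|P_\rho y^\circ\|\le C\|P_\rho y_1\|$ for all $\rho\ge1$. In
particular $Py^\circ=0$. Since $\phi$ is monotone, integration over the level sets
of $\phi^{-2}$ gives
\begin{equation}\label{e1:eq}
\|\phi^{-1}P_\rho y^\circ\|\le C\|\phi^{-1}P_\rho y_1\|
\le C\sum_\pm\|P_\rho R_\pm Q^\perp y\| ,
\end{equation}
where we used \eqref{D1:eq}. Again by \eqref{D1:eq},
\begin{equation}\label{e2:eq}
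\|\phi^{-1}P_\rho P^\perp\CF_\a y^\circ\|\le\sum_\pm\|P_\rho R_\pm\CF_\a y_1\| .
\end{equation}
Letting $\rho\to\infty$ we obtain \eqref{c2:eq}. As $Q\CDD Q^\perp=0$ and $My=0$,
\[
Qy_1=-QP\CDD Q^\perp y=-QMQ^\perp y=QMQy .
\]
Together with $Qy^\circ=M'y_1=M'Qy_1$ this proves \eqref{c1:eq}.

Now let $y$ have profile $\eta$. By Lemma \ref{profile:lem}, so does $Q^\perp y$.
By the same lemma and Step 1, $y^\circ$ has a profile of modulus
$\phi(|\bx(\bz)|)\phi(|\bxi(\bz)|)|\eta|$. The functions $R_\pm Q^\perp y$ and
$R_\pm\CF_\a y_1$ also have profiles. Hence the right-hand sides of \eqref{e1:eq}
and \eqref{e2:eq} tend to zero when first $\a\to0$ and then $\rho\downarrow1$. By
Condition \ref{aV:cond}(3), the same is true of the contribution to
$N_\a[y^\circ]$ from $|\bx|<\rho$ and $|\bxi|<\rho$. Outside these balls the
weights in $N_\a$ are bounded, so \eqref{lim:eq} applies. In view of \eqref{w:eq}
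we arrive at \eqref{c3:eq}.
\end{proof}

\begin{lem}\label{loc:lem}
Suppose that $\|u\|=1$ and $K_\a[u]\le C\Lambda_m$ along a sequence $\a\to0$. Then
$\|Vu\|\to1$, and the distance from $Vu$ to the span of $\psi_\iota$,
$\deg\iota\le m$, tends to zero.
\end{lem}

\begin{proof}
The first claim is clear from \eqref{K:eq}. Write $Vu=\sum f_Y\otimes Y$, and put
$S_\ell[f]=\|\phi f\|^2+\|\phi\CH f\|^2$. By Condition \ref{aV:cond},
\begin{equation}\label{S:eq}
\sum_YS_{\deg Y}[f_Y]\le CK_\a[u]\le C\Lambda_m .
\end{equation}

\emph{Step 1.} Fix $\ell$, and suppose that $\|f\|\le1$, $S_\ell[f]\le C\Lambda_m$.
We show that $f$ and $\CH f$ concentrate at $r=0$. Let $0<r_0<1/2$, and choose
$\rho>1$ so that $\rho\rho_1<1$, where $\rho_1=(\rho^2-r_0^2)^{1/2}$. Since
$\phi(\rho)>0$, the function $Q_\rho f=r^{\nu+1/2}F(r)$ satisfies
\[
\|f-Q_\rho f\|^2+\|P_\rho^\perp Q_\rho f\|^2\le C\Lambda_m .
\]
By \eqref{PW:eq}, the function $g=r^{\nu+1/2}F(\sqrt{r^2+r_0^2})$ also belongs to
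$\ran Q_\rho$. A change of variable gives
\[
\|P_{\rho_1}^\perp g\|^2\le C\Lambda_m,\qquad \|P_{2r_0}^\perp Q_\rho f\|\le C\|g\| .
\]
By scaling and Lemma \ref{eps:lem}, applied with $\a/(\rho\rho_1)$ in place of
$\a$,
\[
\|g\|^2\le Ce^{2\rho\rho_1/\a}\|P_{\rho_1}^\perp g\|^2\to0 .
\]
Thus $\|P_{2r_0}^\perp f\|\to0$ for every $r_0$. The same holds for $\CH f$, because
$S_\ell[\CH f]=S_\ell[f]$. Therefore
\begin{equation}\label{conc:eq}
\|Q^\perp f\|\to0,\qquad \|MM'f-D(0)^2f\|\to0 .
\end{equation}

\emph{Step 2.} Let $f$ be as in Step 1, and let $y=\sum_{k\ge0}c_ke_k$ be a finite
sum. By \eqref{ek:eq}, \eqref{c1:eq} and \eqref{c2:eq},
\[
\Bigl|\sum\overline{c_k}\,\eps_k(MM'f,\psi_k)\Bigr|
=|(f,y^\circ)-(f,Q^\perp y^\circ)|\le CS_\ell[f]^{\frac12}\|y\| .
\]
Hence $\sum\eps_k^2|(MM'f,\psi_k)|^2\le C\Lambda_m$. By Lemma \ref{eps:lem},
$\eps_k^2\ge c\Lambda_m/\a$ whenever $\ell+2k>m$. Together with \eqref{conc:eq} this
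shows that the distance from $f$ to the span of $\psi_k$, $\ell+2k\le m$, tends to
zero. This settles the components $f_Y$ with $\deg Y\le m$.

\emph{Step 3.} For $\ell=m+1$ and $\ell=m+2$ the span in Step 2 is trivial.
Therefore
\begin{equation}\label{large:eq}
\Lambda_m^{-1}\inf_{\|f\|=1}S_\ell[f]\to\infty .
\end{equation}
Next, $\|\phi\CH f\|^2=\int_{[1,\infty)}\|Q_\rho^\perp f\|^2\,d(\phi^2)(\rho)$, and
by \eqref{PW:eq} the space $\ran Q_\rho$ shrinks when $\ell$ increases by $2$. Thus
$S_{\ell+2}\ge S_\ell$, and \eqref{large:eq} holds uniformly in $\ell>m$. Now
\eqref{S:eq} implies that $\sum_{\deg Y>m}\|f_Y\|^2\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:thm}]
Let $\mu$ be the limit of $\Lambda_m^{-1}(1-\l_\a^{(n)})$ along some sequence
$\a\to0$. By Lemma \ref{limsup:lem}, $\mu\le\mu_{m,j}$, and we have to prove the
opposite inequality.

To a function $u$ assign, linearly, the function $g=MM'Vu$ and the polynomial
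\[
p_\a=\sum_{\deg\iota=m}(g,\psi_\iota)\,\frac{\eta_\iota}{\|\eta_\iota\|_F}\in\CP_m .
\]
In the span of the first $n$ eigenfunctions of $B_\a$ choose a unit vector $u$ such
that $(g,\psi_\iota)=0$ for $\deg\iota<m$, and $p_\a$ is Fischer-orthogonal to the
first $j-1$ eigenvectors of $T_m$. This is possible, since by \eqref{n:eq} we have
imposed $n-1$ linear conditions. Then $K_\a[u]\le(\mu+o(1))\Lambda_m$, so Lemma
\ref{loc:lem} applies. As \eqref{conc:eq} holds for $f=\psi_k$, $\ell+2k\le m$, we
conclude that $\|g-D(0)^2Vu\|\to0$ and $\|p_\a\|_F\to D(0)^2$. Passing to a
subsequence, we may assume that $p_\a\to p$. Then
\begin{equation}\label{Tp:eq}
T_m[p]\ge\mu_{m,j}\,D(0)^4 .
\end{equation}

Let $\eta=\sum c_\iota\eta_\iota$ be a finite sum containing no positive indices of
degree greater than $m$. The family $y=\sum c_\iota e_\iota$ has profile $\eta$. By
Lemma \ref{sonin:lem}, only positive indices contribute to $Qy$. Using
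\eqref{c1:eq}, the choice of $u$ and \eqref{epsF:eq}, we find that
\[
(Vu,Qy^\circ)=(g,Qy)=\sum_{\deg\iota=m}\overline{c_\iota}\,\eps_\iota(g,\psi_\iota)
=\Lambda_m^{\frac12}\bigl((p,\eta)_{\plainL2(\LS)}+o(1)\bigr).
\]
Hence, by \eqref{dual:eq} and \eqref{c3:eq},
\begin{equation}\label{final:eq}
|(p,\eta)_{\plainL2(\LS)}|^2\le
\mu\int_\LS\phi(|\bx(\bz)|)^2\phi(|\bxi(\bz)|)^2\,\frac{|\eta|^2}w\,d\tau .
\end{equation}
By Condition \ref{aV:cond}(3) and \eqref{w:eq}, the coefficient of $|\eta|^2$ is
bounded. So \eqref{final:eq} extends by continuity to all $\eta\in\plainL2(\LS)$
orthogonal to $\CP_{>m}$.

Let $p^\natural$ be the projection of $p$, in $\plainL2(\LS,w\,d\tau)$, onto the
orthogonal complement of $\CP_{>m}$. The function $\eta=wp^\natural$ belongs to
$\plainL2(\LS)$ and is orthogonal to $\CP_{>m}$, and
\[
(p,\eta)_{\plainL2(\LS)}=\int_\LS\frac{|\eta|^2}w\,d\tau=T_m[p].
\]
Since $\phi\le1$, \eqref{final:eq} gives $T_m[p]\le\mu$. By \eqref{Tp:eq},
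$\mu\ge\mu_{m,j}D(0)^4$.

Finally, Condition \ref{aV:cond}(3) remains true, with a different constant $c$, if
$\phi$ is replaced by $\min\{1,t\phi\}$, $t\ge1$. By \eqref{szego:eq} and
\eqref{D0:eq}, the corresponding values $D(0)$ tend to $1$ as $t\to\infty$. Thus
$\mu\ge\mu_{m,j}$, and \eqref{main:eq} is proved.
\end{proof}

\begin{proof}[Proof of Corollary \ref{main:cor}]
Denote by $G$ the right-hand side of \eqref{cor:eq}. Szeg\H o's theorem
\cite[Ch.~3]{GS} states that for an integrable weight $w\ge0$ on the unit circle,
the infimum of the mean value of $|q|^2w$ over polynomials with $q(0)=1$ equals the
geometric mean of $w$. For $d=1$ this means that
\[
T_m[p]=G\int_\LS|p|^2d\tau .
\]
If $a$ and $V$ are radial, then $w$ is a function of $e^{2i\t}$ alone. Different
harmonics are then orthogonal in \eqref{T:eq}, and Szeg\H o's theorem in the
variable $e^{2i\t}$ gives the same identity. Slepian's case corresponds to $w=1$.
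So under Condition \ref{aV:cond}(3) the formula \eqref{cor:eq} follows from Theorem
\ref{main:thm}.

Let $a$ and $|V|$ be non-increasing along rays. If $G>0$, then $\log(1-V^2)$ and
$\log(1-a)$ are integrable on $\LS$. Hence Condition \ref{aV:cond}(3) holds, with
$\phi(r)^2$ equal to the minimum of $1-V^2$ and $1-a$ over the sphere of radius $r$.
If $G=0$, then $T_m=0$, and \eqref{cor:eq} follows from Lemma \ref{limsup:lem}.
\end{proof}

\end{document}
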